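\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\newcommand{\real}{\mathbb{R}}
\newcommand{\inte}{\mathbb{Z}}
\newcommand{\lam}{\lambda}
\newcommand{\simplex}{\blacktriangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ag}{\mathsf{d}}
\newcommand{\emorse}[1]{m_{#1}^{\mathrm{eMorse}}}

\begin{document}

\title[Exponential convergence in Fukaya's conjecture]{Exponential convergence in Fukaya's conjecture on the $S^1$-equivariant de Rham complex}
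\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan--Leung--Ma and, in the $\mathbb S^1$-equivariant case, Ma proved that Witten's deformed $A_\infty$ products converge to counts of gradient flow trees, with error $O(\lam^{-1/2})$. We show that the error is at most $\lam^Ne^{-\lam S}$, where $S$ is the least Agmon action of a degenerate tree, and that this exponent is attained in every arity $k\ge2$. The metric need not be invariant and the trees need not be transversal. For an open dense set of functions, the Witten and Morse structures are related by an $A_\infty$ isomorphism exponentially close to the identity. Without any hypothesis on the trees the conjecture is false: already on a flat torus a product can tend to infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a Morse--Smale function on a closed oriented Riemannian manifold $(M,g)$. Witten \cite{W} deformed the Hodge Laplacian by means of the weight $e^{-2\lam f}$, and observed that for large $\lam$ its small eigenspaces form a copy of the Morse complex of $f$. The analysis is due to Helffer and Sj\"ostrand \cite{HS1,HS4}.

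Homological perturbation transfers the wedge product to operations $m_k(\lam)$ on these eigenspaces. Fukaya \cite{F05} conjectured that, for a generic sequence of functions $\vec f=(f_0,\dots,f_k)$, they converge to counts of gradient flow trees. Chan, Leung and Ma \cite{CLM} proved this by WKB methods, with error $O(\lam^{-1/2})$. Dang and Rivi\`ere \cite{DR} gave another proof for $k=2$ under a linearization hypothesis, and remarked that it yields $O(\lam^{-1})$.

When $\mathbb S^1$ acts on $M$, Getzler, Jones and Petrack \cite{GJP} deform the de Rham algebra to an $A_\infty$ algebra with a formal parameter $u$. For an invariant metric and generic $\vec f$, Ma \cite[Theorem 2.11]{Ma} proved that the transferred operations converge, tree by tree, to operations $\emorse{k}$ counting gradient trees with jumping; the differential $\emorse1$ goes back to \cite{B}. His proof again gives the error $O(\lam^{-1/2})$. These are the best rates known to us.

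We write $m_T(\lam;\vec q)$ for the contribution of a labeled tree $T$ to the matrix coefficient of $m_k(\lam)$ at a sequence $\vec q$ of critical points, and $\#\cM_T(\vec q)$ for the corresponding count.

\begin{theorem}[=Theorem \ref{thm:main}]
Take any smooth $\mathbb S^1$ action and any metric, and let the differences $f_j-f_i$ be Morse--Smale. If no gradient tree of type $(T,\vec q)$ is degenerate, then for some $N$ and all large $\lam$
\[
|m_T(\lam;\vec q)-\#\cM_T(\vec q)|\le\lam^Ne^{-\lam S_T(\vec q)},
\]
with an explicit $S_T(\vec q)>0$. For an open dense set of sequences $\vec f$ this applies to all trees, and the structures $\{m_k(\lam)\}$ and $\{\emorse k\}$ are related by an $A_\infty$ isomorphism of the form $\mathrm{id}+O(e^{-c\lam})$ with $c>0$.
\end{theorem}

Setting $u=0$ gives the same improvement of the theorem of \cite{CLM}.

\subsection{The exponent $S_T$}
The Agmon distance assigns an action to every way of placing $T$ in $M$, and the action vanishes exactly on the possibly broken gradient trees. A tree can degenerate in three ways: its jumping times reach the boundary of their simplex, an edge shrinks to a point, or an edge breaks at a critical point. The number $S_T(\vec q)$ is the least action needed for a degeneration of codimension one (Definition \ref{def:S}). Thus it measures how far $\vec f$ is from a wall across which the count can change.

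One may ask for a better exponent, or for convergence with no hypothesis on the trees. Neither is possible.

\begin{theorem}[=Theorem \ref{thm:optimal}]
For every $k\ge2$ there are examples in which the error is at least $\lam^{-N}e^{-\lam S_T(\vec q)}$. If degenerate gradient trees are allowed, a coefficient of $m_3(\lam)$ can converge to any number in $(0,\frac14)$, and it can also tend to infinity.
\end{theorem}

We do not claim that the exponent is attained for every $\vec f$, and we do not determine the best power of $\lam$.

\begin{remark}
Kontsevich and Soibelman \cite[Section 6.5]{KS} obtained the Morse products from the de Rham algebra by smoothing the homotopy of Harvey and Lawson \cite{HL}; see also \cite{CLMY}. We borrow this construction and join it to Witten's homotopy by a path. Such a path gives a pseudo-isotopy in the sense of Fukaya \cite{F10}. The new point is that the whole path obeys Agmon estimates. Along it, the contribution of a tree changes only by boundary terms, and these are exponentially small. A WKB expansion is needed only for the divergent example.
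\end{remark}

Section \ref{sec:setup} contains the definitions and the precise statements. Section \ref{sec:proof} proves the main theorem, and Section \ref{sec:examples} constructs the examples.

\section{Witten's deformation and gradient trees with jumping}\label{sec:setup}

Throughout, $(M,g)$ is a closed connected oriented Riemannian manifold of dimension $n\ge1$, and $\sigma_t$ is a smooth action of $\mathbb S^1=\real/\inte$, which need not preserve $g$. Brackets are graded commutators. Estimates are meant for large $\lam$, and the constants $C$ and $N$ may change from line to line.

\subsection{The equivariant de Rham complex}
Let $\iota$ be contraction with the generator of the action. Put $\simplex_1=\mathbb S^1$ and $\simplex_l=\{0\le t_l\le\dots\le t_1\le1\}$ for $l\ge2$, and define
\[
\cP_l(\alpha_l,\dots,\alpha_1)=\int_{\simplex_l}\sigma_{t_l}^*\iota\alpha_l\wedge\dots\wedge\sigma_{t_1}^*\iota\alpha_1\;dt_l\cdots dt_1,
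\qquad \mu(\alpha,\beta)=(-1)^{|\alpha|+1}\alpha\wedge\beta .
\]
The operations $\tilde m_1=d+u\cP_1$, $\tilde m_2=\mu+u\cP_2$ and $\tilde m_l=u\cP_l$ for $l\ge3$ form an $A_\infty$ structure on $\Omega^*(M)[u]$, where $\deg u=2$ \cite[Theorem 1.7]{GJP}. Koszul signs refer to the shifted degrees $|\alpha|-1$.

We use three elementary facts. First, $[d,\mu]=0$. Second, $\cP_l$ is up to sign the fibre integral over $\simplex_l$ of the product of the pullbacks of the $\alpha_j$ by $(t,x)\mapsto\sigma_{t_j}x$. By Stokes' theorem, $[d,\cP_l]$ is up to sign the same integral over $\partial\simplex_l$. Third, $\iota\circ\cP_l=0$, so any composition of two operations $\cP$ vanishes.

\subsection{Homological perturbation}\label{sec:hpl}
Let $f$ be Morse--Smale and let $\varphi_t$ be the flow of $\nabla f$. For $q\in\Crit(f)$ of index $\deg q$, let $V_q^\pm$ be the set of points $x$ with $\varphi_tx\to q$ as $t\to\mp\infty$. Thus $\dim V_q^-=\deg q$. Let $(CM_f,\delta)$ be the real Morse cochain complex. We put
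\[
d^*_\lam=d^*+2\lam\iota_{\nabla f},\qquad \Delta_\lam=[d,d^*_\lam].
\]
Let $P$ be the spectral projection of $\Delta_\lam$ for $[0,1)$, let $G$ be the inverse of $\Delta_\lam$ on $\ker P$ extended by zero, and let $H=d^*_\lam G$. Then $[d,H]=1-P$. For large $\lam$ the map
\[
\Phi(\alpha)=\sum_q\Big(\int_{V_q^-}\alpha\Big)q
\]
restricts to a chain isomorphism from $\operatorname{im}P$ to $CM_f$ (see Lemma \ref{lem:phi}). Its inverse is denoted by $\phi$.

Now fix $\vec f=(f_0,\dots,f_k)$ such that each $f_{ij}=f_j-f_i$, $i<j$, is Morse--Smale. A \emph{labeled $k$-tree} $T$ is a planar rooted tree with $k$ incoming edges, one outgoing edge and a nonempty set $T^{[0]}$ of internal vertices. Each $v\in T^{[0]}$ has $\nu(v)\ge1$ inputs and a label $1$ or $u$, where the label $1$ requires $\nu(v)=2$. We write $n_T$ for the number of labels $u$. The incoming edges are numbered $(k-1)k,\dots,01$. An edge $e$ is numbered $ij$ if the incoming edges leading to it are $(j-1)j,\dots,i(i+1)$. Objects attached to $f_{ij}$ then carry the subscript $ij$ or $e$, when we need one.

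\begin{definition}
A \emph{transfer datum} consists, for each $ij$, of chain maps $i:CM_{f_{ij}}\to\Omega^*(M)$ and $p:\Omega^*(M)\to CM_{f_{ij}}$ and an operator $h$ with $[d,h]=1-ip$. It defines an operation $m_T$ by placing $i$ on the incoming edges, $-h$ on the internal edges, $p$ on the outgoing edge, and $\mu$ or $\cP_{\nu(v)}$ at a vertex $v$ labeled $1$ or $u$. We put $m_k=\sum_Tu^{n_T}m_T$, adding $\delta$ if $k=1$.
\end{definition}

The sum is finite for degree reasons. The Leibniz rule gives
\begin{equation}\label{eqn:leibniz}
[\delta,m_T]=\sum_v\pm\, m_T^{\partial v}+\sum_{e\text{ internal}}\pm\big(m_T^{e\to1}-m_T^{e\to ip}\big).
\end{equation}
Here $m_T^{\partial v}$ has $[d,\cP_{\nu(v)}]$ at a vertex $v$ labeled $u$, and $m_T^{e\to Q}$ has $Q$ on the edge $e$. In the sum over $T$, the terms of the first two kinds cancel by the $A_\infty$ relations for $\tilde m$, and what remains is the $A_\infty$ relation for $m$. This is the usual transfer theorem \cite{KS,Mar}. It needs no side conditions on $(i,p,h)$.

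Witten's operations $m_k(\lam)$ are those of the datum $(\phi,\Phi P,H)$.\footnote{In \cite{Ma} the internal edges carry $H$ in place of $-H$. This changes each $m_T$ by a sign.} For a sequence of critical points $\vec q=(q_{(k-1)k},\dots,q_{01},q_{0k})$, we let $m_T(\lam;\vec q)$ be the coefficient of $q_{0k}$ in $m_T(q_{(k-1)k},\dots,q_{01})$. It can be nonzero only if
\[
\dim(T,\vec q):=\deg q_{0k}-\sum_{j=0}^{k-1}\deg q_{j(j+1)}+k-2+2n_T
\]
is zero. Only finitely many pairs $(T,\vec q)$ have $\dim(T,\vec q)\le0$.

\subsection{Relation with Morse flow trees}
For a single function $f$, let $\ag$ be the Agmon distance, that is, the distance of the metric $|df|^2g$. Put
\[
\rho(y,x)=\ag(y,x)-f(x)+f(y)\ge0 .
\]
This function satisfies the triangle inequality. It vanishes exactly when a possibly broken or constant flow line of $\nabla f$ runs from $y$ to $x$ \cite[Lemma A2.2]{HS4}. By the Morse--Smale condition,
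\begin{equation}\label{eqn:MS}
\rho(q,r)>0\quad\text{for distinct critical points with }\deg r\le\deg q .
\end{equation}
Let $Z_f=\{(y,\varphi_ty):t>0,\ y\notin\Crit(f)\}$. It is obtained from $\{\rho=0\}$ by removing two closed sets, the diagonal and the set of pairs joined through a critical point. In the complement of these two sets it is a closed submanifold. Likewise, $V_q^+$ and $V_q^-$ are embedded submanifolds, open in $\{\rho(q,\cdot)=0\}$ and $\{\rho(\cdot,q)=0\}$ respectively.

\begin{notation}
Let $\simplex_T$ be the product of the $\simplex_{\nu(v)}$ over the vertices labeled $u$. Let $X_T=\simplex_T\times M^{T^{[0]}}$, with coordinates $t_{v,j}$ and $x_v$. A point of $X_T$ gives every edge $e$ an initial point $y_e$ and a final point $z_e$, as follows. If $e$ leaves $v$, then $y_e=x_v$. If $e$ is the $j$-th input of $v$, then $z_e=x_v$ for the label $1$ and $z_e=\sigma_{t_{v,j}}x_v$ for the label $u$. The free end of an external edge is its critical point $q_e$.

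For $e$ incoming, internal or outgoing, we let $(\pi_e,Z_e)$ be, respectively,
\[
(z_e,V^+_{q_e}),\qquad((y_e,z_e),Z_{f_e}),\qquad(y_e,V^-_{q_e}).
\]
Together these give a map $\pi$ from $X_T$ to a product $Y$ of copies of $M$, and a submanifold $Z=\prod_eZ_e$ of $Y$. One has $\dim X_T-\codim Z=\dim(T,\vec q)$. The \emph{action} and its minimum are
\[
\rho_T=\sum_e\rho_e(y_e,z_e),\qquad A_T(\vec q)=\min_{X_T}\rho_T .
\]
\end{notation}

\begin{definition}
The space of \emph{gradient trees with jumping} is $\cM_T(\vec q)=\pi^{-1}(Z)\setminus\partial X_T$. A pair $(T,\vec q)$ of dimension zero is \emph{proper} if every zero of $\rho_T$ belongs to $\cM_T(\vec q)$. In that case $\cM_T(\vec q)$ is compact, and we let $\#\cM_T(\vec q)\in\inte$ be the intersection number of $\pi$ with $Z$.
\end{definition}

Orientations are fixed in Section \ref{sec:model}. If $\pi$ is transversal to $Z$, then $\#\cM_T(\vec q)$ is the signed count of \cite{Ma}, up to sign conventions. We do not assume transversality.

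\begin{definition}\label{def:S}
Let $S_T(\vec q)\in[0,\infty]$ be the smallest of the following numbers:
\begin{enumerate}
\item[(a)] the minimum of $\rho_T$ on $\partial X_T$;
\item[(b)] the minimum of $\rho_T$ on $\{y_e=z_e\}$, for an internal edge $e$ with at least one end labeled $1$;
\item[(c)] the minimum on $X_T$ of the function obtained from $\rho_T$ by replacing one term $\rho_e(y_e,z_e)$ with $\rho_e(y_e,r)+\rho_e(r,z_e)$, where $r\in\Crit(f_e)$.
\end{enumerate}
In (c) only the following $r$ are allowed. For $e$ incoming, $r$ must occur in $\delta q_e$. For $e$ outgoing, $q_e$ must occur in $\delta r$. For $e$ internal, the subtree with outgoing edge $e$ and output $r$ must have dimension $0$ or $-1$.
\end{definition}

If one of these minima is zero, the triangle inequality gives a zero of $\rho_T$ outside $\cM_T(\vec q)$. Hence $S_T(\vec q)>0$ for every proper pair.

\begin{definition}
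The sequence $\vec f$ is \emph{admissible} if, for each of its subsequences, all pairs $(T,\vec q)$ of dimension zero are proper and all pairs of negative dimension have $A_T(\vec q)>0$. We then define $\emorse k$ like $m_k(\lam)$, with $\#\cM_T(\vec q)$ in place of $m_T(\lam;\vec q)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let the differences of $\vec f=(f_0,\dots,f_k)$ be Morse--Smale.
\begin{enumerate}
\item If $(T,\vec q)$ is proper, there are $N$ and $\lam_0$ such that
\[
|m_T(\lam;\vec q)-\#\cM_T(\vec q)|\le\lam^Ne^{-\lam S_T(\vec q)}\qquad\text{for }\lam\ge\lam_0 .
\]
\item If $\vec f$ is admissible, the operations $\emorse l$ make $f_0,\dots,f_k$ the objects of a directed $A_\infty$ category over $\real[u]$. For large $\lam$ there is an $A_\infty$ isomorphism $\cF(\lam)$ from $\{m_l(\lam)\}$ to $\{\emorse l\}$ with
\[
\cF(\lam)=\mathrm{id}+O(\lam^Ne^{-\lam A}).
\]
Here $A>0$ is the minimum of $A_T(\vec q)$ over all subsequences and all pairs of dimension $-1$.
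\item Admissible sequences form an open dense subset of $C^\infty(M)^{k+1}$. It contains the generic sequences of \cite[Definition 2.8]{Ma}.\footnote{In that definition we count internal edges of length zero among the boundary strata. The proof in \cite[Section 3]{Ma} uses this, since it takes every zero of $\rho_T$ to be a tree with edges of positive length.}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:optimal}
Let $\mathbb S^1$ act by translation in the last coordinate of the flat torus $M=(\real/\inte)^n$.
\begin{enumerate}
\item For $n=1$ and every $k\ge2$, there is a nonempty open set of sequences $\vec f$ having a proper pair with $S_T(\vec q)<\infty$ and
\[
|m_T(\lam;\vec q)-\#\cM_T(\vec q)|\ge C^{-1}\lam^{-k-1}e^{-\lam S_T(\vec q)} .
\]
No other tree contributes to this coefficient of $m_k(\lam)$.
\item For $n=1$, every number in $(0,\frac14)$ is the limit of a coefficient of $m_3(\lam)$ for some $\vec f$ with Morse--Smale differences.
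\item For $n=3$, there is a sequence $\vec f$ with Morse--Smale differences for which a coefficient of $m_3(\lam)|_{u=0}$ tends to infinity in absolute value.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Analytic results}
In this subsection $f$ is a single Morse--Smale function. We quote two theorems.

\begin{theorem}[\cite{W,HS4}]\label{thm:gap}
For large $\lam$, the operator $\Delta_\lam$ has no spectrum in $[\frac12,2]$, and the rank of $P$ on $l$-forms is the number of critical points of index $l$.
\end{theorem}

\begin{theorem}[\cite{HL,Mi}; see {\cite[Sections 1--2]{HM}}]\label{thm:HL}
The manifolds $V_q^\pm$ and $Z_f$ have finite volume. Orient $V_q^+$ so that its current $I(q)$ restricts to the unit point mass on $V_q^-$. Then $\Phi$ and $I$ are chain maps. Suitably oriented, $Z_f$ is the kernel of an operator $K$ from forms to currents with $[d,K]=1-I\Phi$.
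\end{theorem}

Harvey and Lawson assumed a standard form near the critical points, and Minervini removed this assumption.

\begin{definition}
Let $w$ be a continuous function on $M$. A family of forms $\alpha_\lam$ lies in $\cO(w)$ if for every $j$ there is $N$ with $|\nabla^j\alpha_\lam|\le\lam^Ne^{-\lam w}$. A family in $CM_f$ lies in $\cO(w)$ if its coefficient at each critical point $r$ is bounded by $\lam^Ne^{-\lam w(r)}$.

We call $w$ a \emph{weight} if $w(x)\le w(y)+\rho(y,x)$ for all $x,y$. A family of linear maps between the spaces $\Omega^*(M)$ and $CM_f$, or from one of them to itself, is \emph{controlled} if it preserves $\cO(w)$ for every weight $w$.
\end{definition}

Weights are Lipschitz. Sums and compositions of controlled maps are controlled. A critical point $q$ lies in $\cO(\rho(q,\cdot))$, and $\rho(q,\cdot)$ is a weight. Hence an endomorphism of $CM_f$ is controlled exactly when its entry from $q$ to $r$ is bounded by $\lam^Ne^{-\lam\rho(q,r)}$.

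The next lemma is a form of the Helffer--Sj\"ostrand resolvent estimate with only a polynomial loss. The logarithmic correction of the weight is an idea from \cite{HS1}.

\begin{lemma}\label{lem:agmon}
The operators $P$ and $H$ are controlled.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:gap}, $P$ and $G$ are the integrals of $-(\Delta_\lam-\zeta)^{-1}$ and $\zeta^{-1}(\Delta_\lam-\zeta)^{-1}$ against $d\zeta/2\pi i$ over $|\zeta|=1$. So it suffices to treat the resolvent, uniformly for $|\zeta|=1$. The operator
\[
\Box=e^{-\lam f}\Delta_\lam e^{\lam f}=\nabla^*\nabla+\lam^2|df|^2+B_\lam
\]
is self-adjoint on $L^2$, and $B_\lam$ is a bundle map with $|B_\lam|\le C_1\lam$. A function $w$ is a weight exactly when $\psi=w+f$ is $1$-Lipschitz for $\ag$. For such $\psi$ and $\cR=(\Box-\zeta)^{-1}$ we shall prove
\begin{equation}\label{eqn:weighted}
\|e^{\lam\psi}\cR e^{-\lam\psi}\|_{L^2\to L^2}\le\lam^N .
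\end{equation}
This is enough. Indeed, on a ball of radius $1/\lam$ the function $\lam\psi$ has bounded oscillation, and after rescaling the ball to unit size $\lam^{-2}(\Box-\zeta)$ is uniformly elliptic with $C^\infty$-bounded coefficients. Interior estimates then turn \eqref{eqn:weighted} into the required pointwise bounds.

\emph{Step 1: filling the wells.} Since $f$ is Morse, $\ag(x,\Crit f)\le C_0|df(x)|^2$. Put $\kappa=C_1+2$ and $U=\{|df|^2<\kappa/\lam\}$. The set $U$ is a disjoint union of neighborhoods $U_q$ of the critical points, each of Agmon diameter $O(1/\lam)$. Let $W=\kappa\lam1_U$. Let $\Psi=\chi\circ\psi$, where $\chi:\real\to\real$ fixes one point of $\psi(M)$ and
\[
1-\chi'(t)=\min\Big\{1,\frac{C_0\kappa}{\lam\dist(t,\psi(\Crit f))}\Big\}.
\]
Integration gives $\lam|\Psi-\psi|\le C\log\lam$. We have $|d\psi|\le|df|$ almost everywhere and $\dist(\psi(x),\psi(\Crit f))\le C_0|df(x)|^2$, so
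\[
|df|^2-|d\Psi|^2\ge(1-\chi'(\psi))|df|^2\ge\min\{|df|^2,\kappa/\lam\}.
\]
Thus $\lam^2(|df|^2-|d\Psi|^2)+W\ge\kappa\lam$. Integration by parts yields
\[
\operatorname{Re}\langle e^{2\lam\Psi}(\Box+W-\zeta)\alpha,\alpha\rangle\ge\|\nabla(e^{\lam\Psi}\alpha)\|^2+(2\lam-1)\|e^{\lam\Psi}\alpha\|^2 .
\]
Therefore $\cR_0=(\Box+W-\zeta)^{-1}$ exists and satisfies \eqref{eqn:weighted}.

\emph{Step 2: restoring the wells.} Let $E=1-\kappa\lam1_U\cR_01_U$, acting on $L^2(U)=\bigoplus_qL^2(U_q)$. The resolvent identity gives
\begin{equation}\label{eqn:resolvent}
E^{-1}=1+\kappa\lam1_U\cR1_U,\qquad \cR=\cR_0+\kappa\lam\cR_01_UE^{-1}1_U\cR_0 .
\end{equation}
As $\|\cR\|\le2$, we get $\|E^{-1}\|\le C\lam$. Write $E=E_0-E_1$, where $E_0$ is the block diagonal part. Step 1 with $\psi=\ag(q,\cdot)$ bounds the block of $E_1$ from $q$ to $r$ by $\lam^Ne^{-\lam\ag(q,r)}$. So $E_1$ is exponentially small, and $\|E_0^{-1}\|\le C\lam$. In the identity
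\[
E^{-1}=\sum_{j<J}(E_0^{-1}E_1)^jE_0^{-1}+(E_0^{-1}E_1)^JE^{-1},
\]
fix $J$ so large that the last term is $O(e^{-\lam\max\ag})$. By the triangle inequality, the block of $E^{-1}$ from $q$ to $r$ is then bounded by $\lam^Ne^{-\lam\ag(q,r)}$. Since $\lam\psi$ has bounded oscillation on each $U_q$, the operator $E^{-1}$ satisfies \eqref{eqn:weighted}. By \eqref{eqn:resolvent}, so does $\cR$.
\end{proof}

Next we smooth currents at the scale $1/\lam$. Choose finitely many vector fields $Y_j$ spanning $TM$, and let $g_a$ be the time-one flow of $Y_a=\sum a_jY_j$. Fix an even, smooth, compactly supported probability density $\beta(a)$, and put
\[
R=\int g_{a/\lam}^*\,\beta(a)\,da,\qquad L=-\int\!\!\int_0^1g_{\tau a/\lam}^*\,\iota_{Y_{a/\lam}}\,d\tau\,\beta(a)\,da .
\]
Then $[d,R]=0$ and $[d,L]=1-R$. The map $a\mapsto g_a(x)$ is a submersion near $a=0$. So $R$ has a smooth kernel, supported within distance $C/\lam$ of the diagonal, each derivative of which is bounded by a power of $\lam$.

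\begin{lemma}\label{lem:phi}
The maps $R$, $L$, $\Phi$, $RI$ and $RKR$ are controlled. For large $\lam$ the restriction of $\Phi$ to $\operatorname{im}P$ is invertible, and its inverse $\phi$ is controlled.
\end{lemma}

\begin{proof}
Let $w$ be a weight. Moving a point by $C/\lam$ changes $e^{-\lam w}$ by a bounded factor, which settles $R$ and $L$. We have $w(q)\le w$ on $V_q^-$, $w\le w(q)$ on $V_q^+$, and $w(x)\le w(y)$ for $(y,x)\in Z_f$. These manifolds have finite volume, which settles $\Phi$, $RI$ and $RKR$.

Let $q\ne r$ have the same index. By \eqref{eqn:MS}, the closures of $V_q^+$ and $V_r^-$ are disjoint. The closures of $V_q^+$ and $V_q^-$ meet only at $q$, where the intersection is transversal. Hence $\Phi RI=1$ for large $\lam$, and
\[
Q:=\Phi PRI=1-[\delta,\Phi HRI].
\]
The map $\Phi HRI$ is controlled and lowers the degree, so it is exponentially small by \eqref{eqn:MS}. Thus $1-Q$ is both controlled and exponentially small. A truncated Neumann series, as in Step 2 above, shows that $Q^{-1}$ is controlled. The rank statement in Theorem \ref{thm:gap} now gives the invertibility, and $\phi=PRIQ^{-1}$.
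\end{proof}

\subsection{A priori estimate}

\begin{lemma}\label{lem:tree}
Place $\mu$ and $\cP_{\nu(v)}$ at the vertices of $T$, and place on each edge $e$ any map controlled for $f_e$. The coefficient at $\vec q$ of the resulting operation is bounded by $\lam^Ne^{-\lam A_T(\vec q)}$. After any one of the following changes, the same bound holds with $A_T(\vec q)$ replaced by the corresponding minimum in Definition \ref{def:S}:
\begin{enumerate}
\item[(a)] one $\cP_l$ is replaced by $[d,\cP_l]$;
\item[(b)] an internal edge $e$ carries the identity;
\item[(c)] an internal edge $e$ carries a controlled map to $CM_{f_e}$, followed by the projection onto $\real r$ and a controlled map back to forms.
\end{enumerate}
\end{lemma}

\begin{proof}
We propagate bounds from the incoming edges to the root. An incoming edge produces a form in $\cO(\rho_e(q_e,\cdot))$. If the inputs of a vertex lie in $\cO(w_j)$, its output lies in $\cO(w)$, where
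\[
w=w_1+w_2\qquad\text{or}\qquad w(x)=\min_{t\in\simplex_l}\sum_jw_j(\sigma_{t_j}x),
\]
according to the label. For any continuous $w$, the function $\hat w(x)=\min_y(w(y)+\rho_e(y,x))$ is a weight with $\hat w\le w$. So a controlled map on $e$ sends $\cO(w)$ to $\cO(\hat w)$. At the output $q_{0k}$ these successive minima combine to $\min_{X_T}\rho_T$.

In case (a), the minimum at one vertex is taken over $\partial\simplex_l$. In case (b), we keep $w$ in place of $\hat w$, which imposes $y_e=z_e$. In case (c), the output of $e$ lies in $\cO(\hat w(r)+\rho_e(r,\cdot))$.
\end{proof}

\subsection{The smoothed Morse homotopy}\label{sec:model}
We compare the two transfer data
\[
(i_0,p_0,h_0)=\big(RI,\ \Phi R,\ L(1+R)+RKR\big),\qquad(i_1,p_1,h_1)=(\phi,\ \Phi P,\ H).
\]
The first is a transfer datum because $[d,h_0]=(1-R^2)+R(1-I\Phi)R$. Both are controlled, by Lemmas \ref{lem:agmon} and \ref{lem:phi}.

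If the edges of $T$ carry operators with smooth kernels $\kappa_e$, the coefficient at $\vec q$ equals $\pm\int_{X_T}\bigwedge_e\pi_e^*\kappa_e$ by Fubini's theorem. Once the edges are ordered, the sign depends only on $T$, $n$ and the degrees. We orient $X_T$ so that it is $+$. We co-orient $Z_e$ so that its current is the kernel of $I(q_e)$, of $-K$, or of the $q_e$-component of $\Phi$. This fixes the sign of $\#\cM_T(\vec q)$.

\begin{lemma}\label{lem:model}
If $(T,\vec q)$ is proper and $\lam$ is large, then the coefficient at $\vec q$ of $m_T$ for the datum $(i_0,p_0,h_0)$ is exactly $\#\cM_T(\vec q)$.
\end{lemma}

\begin{proof}
Expand $h_0$ on every internal edge. Suppose a term with $L(1+R)$ on an edge $e$ is nonzero. The supports of the kernels then give a point of $X_T$ with $\rho_T\le C/\lam$ and $\dist(y_e,z_e)\le C/\lam$. By properness and compactness this is impossible for large $\lam$.

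The remaining term is $\int_{X_T}\pi^*\kappa$, where $\kappa=\int\mathbf g_{\mathbf a}^*[Z]\,d\varpi(\mathbf a)$. Here $\mathbf g_{\mathbf a}$ acts on each factor $M$ of $Y$ by its own $g_a$, and $\varpi$ is a smooth probability measure with compact support in an open ball $\mathbb B$ of radius $C/\lam$. The map $(\mathbf a,\xi)\mapsto\mathbf g_{\mathbf a}\pi(\xi)$ from $\mathbb B\times X_T$ to $Y$ is a submersion. For large $\lam$, properness shows that it avoids the closed set $\overline Z\setminus Z$ and sends $\mathbb B\times\partial X_T$ outside $\overline Z$. So the preimage $\widetilde Z$ of $Z$ is an oriented manifold without boundary, of dimension $\dim\mathbb B$, and proper over $\mathbb B$. Our integral is the integral of the pullback of $\varpi$ over $\widetilde Z$. This is the degree of $\widetilde Z\to\mathbb B$, which is the intersection number of $\pi$ with $Z$.
\end{proof}

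\subsection{Comparison of the two homotopies}
Put $\theta=\Phi L\phi$, so that $p_0i_1=1-[\delta,\theta]$. The maps
\[
a=h_0i_1-i_0\theta,\qquad b=\theta p_1-p_0h_1,\qquad c=h_0h_1
\]
are controlled, and direct computation gives
\begin{equation}\label{eqn:abc}
[d,a]=i_1-i_0,\qquad[d,b]=p_1-p_0,\qquad[d,c]=h_1-h_0+ap_1+i_0b .
\end{equation}
Here $d$ stands for $\delta$ on $CM_f$. Let $\Lambda=\real[s,ds]$ be the algebra of polynomial forms on $[0,1]$. Tensor all complexes with $\Lambda$, write $D=d_s+d$, and define the $\Lambda$-linear maps
\[
\mathbf i=i_0+[D,sa],\qquad\mathbf p=p_0+[D,sb],\qquad\mathbf h=h_0-s(a\mathbf p+i_0b)+[D,sc].
\]
Then $\mathbf i$ and $\mathbf p$ are chain maps, and
\[
[D,\mathbf h]=1-i_0p_0-(\mathbf i-i_0)\mathbf p-i_0(\mathbf p-p_0)=1-\mathbf i\mathbf p .
\]
So $(\mathbf i,\mathbf p,\mathbf h)$ is a transfer datum over $\Lambda$. By \eqref{eqn:abc} it restricts to our two data at $s=0$ and $s=1$. It is polynomial of degree at most two in $s$, with controlled coefficients, so Lemma \ref{lem:tree} applies uniformly for $s\in[0,1]$. We write its tree operations as $m_T^s+ds\,a_T^s$. The coefficients of $m_T^s$ and $a_T^s$ are supported on pairs of dimension $0$ and $-1$ respectively.

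\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Apply \eqref{eqn:leibniz} over $\Lambda$, and take the coefficient of $ds$ at $\vec q$. The left side becomes $\partial_sm_T^s-[\delta,a_T^s]$. We bound every term other than $\partial_sm^s_T$.

The coefficient of $[\delta,a_T^s]$ is a combination of coefficients of $a_T^s$ at sequences $\vec q\,'$. Each $\vec q\,'$ arises from $\vec q$ by replacing one $q_e$ with a point $r$ allowed in Definition \ref{def:S}(c). A flow line joins $q_e$ and $r$, so $A_T(\vec q\,')$ is the minimum in (c), and Lemma \ref{lem:tree} applies.

The terms $m_T^{\partial v}$ are covered by Lemma \ref{lem:tree}(a). The term $m_T^{e\to1}$ vanishes if both ends of $e$ are labeled $u$, and otherwise it is covered by Lemma \ref{lem:tree}(b). The term $m_T^{e\to\mathbf{ip}}$ is the composition of the operations of the two trees obtained by cutting $e$. It is therefore a sum over those $r\in\Crit(f_e)$ for which the subtree ending at $e$ has dimension $0$ or $-1$, and it is covered by Lemma \ref{lem:tree}(c).

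Hence $|\partial_sm_T^s(\vec q)|\le\lam^Ne^{-\lam S_T(\vec q)}$. We have $m_T^1(\vec q)=m_T(\lam;\vec q)$, and $m_T^0(\vec q)=\#\cM_T(\vec q)$ by Lemma \ref{lem:model}. Integration over $s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Only finitely many trees contribute. So for large $\lam$, Lemma \ref{lem:model} identifies the structure at $s=0$ with $\{\emorse l\}$, which therefore satisfies the $A_\infty$ relations. Consider the bar coalgebra
\[
\mathcal B=\bigoplus_{l\ge1}\ \bigoplus_{j_0<\dots<j_l}CM_{f_{j_{l-1}j_l}}[1]\otimes\dots\otimes CM_{f_{j_0j_1}}[1]\otimes\real[u],
\]
which is finite dimensional in each degree. The structure transferred over $\Lambda$ is a differential $d_s+\mathsf m^s+ds\,\mathsf a^s$ on $\Lambda\otimes\mathcal B$, where $\mathsf m^s$ and $\mathsf a^s$ are coderivations of degrees $1$ and $0$. Its square is zero, so $\partial_s\mathsf m^s=[\mathsf m^s,\mathsf a^s]$.

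Solve $\partial_s\cF^s=\cF^s\mathsf a^s$ with $\cF^0=\mathrm{id}$. Each $\cF^s$ is a coalgebra automorphism, and $\cF^s\mathsf m^s(\cF^s)^{-1}$ has zero derivative in $s$. Thus $\cF^1\mathsf m^1=\mathsf m^0\cF^1$. The coefficients of $\mathsf a^s$ come from pairs of dimension $-1$, so they are $O(\lam^Ne^{-\lam A})$ by Lemma \ref{lem:tree}. The same bound follows for $\cF^1-\mathrm{id}$, and we take $\cF(\lam)=\cF^1$.
\end{proof}

\subsection{Admissible sequences}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The Morse--Smale condition is open and dense, and the critical points and the functions $\rho_{ij}$ vary continuously with $\vec f$. Properness says that $\rho_T$ has positive minimum on $\partial X_T$, on $\{y_e=z_e\}$ for each internal edge $e$, and after breaking any edge at any critical point other than its own free end. So admissibility is the positivity of finitely many minima over compact sets, which is an open condition.

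A \emph{stratum} of $(T,\vec q)$ consists of an open face $B$ of $\simplex_T$, possibly the interior, and a set $E$ of internal edges. Its dimension is $\dim(T,\vec q)-\codim B-|E|$. Its \emph{solutions} are the points of $B\times M^{T^{[0]}}$ with $y_e=z_e$ for $e\in E$ and $\pi_e\in Z_e$ for $e\notin E$. Consider the condition
\begin{itemize}
\item[($*$)] for every subsequence, no stratum of negative dimension has a solution.
\end{itemize}
It is part of the definition of generic sequences in \cite{Ma}.

Condition ($*$) implies admissibility. Indeed, an unbroken zero of $\rho_T$ solves a stratum, and so $\dim(T,\vec q)\ge\codim B+|E|$. Shortening a broken external edge lowers the dimension, by \eqref{eqn:MS}. Cutting a broken internal edge gives zeros for two smaller trees whose dimensions add up to $\dim(T,\vec q)-1$. By induction, a zero of $\rho_T$ forces $\dim(T,\vec q)\ge0$, with equality only if the zero lies in $\cM_T(\vec q)$.

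It remains to show that ($*$) holds on a residual set. By jet transversality we may assume that two distinct differences have no common critical point and, if $n\ge2$, no common arc of a trajectory. For the second claim, their gradients $V,V'$ would satisfy $V\wedge V'=0$ and $\nabla_V(V\wedge V')=0$ along such an arc. Where $V\ne0$, these conditions have codimension $2n-2\ge n$ in the space of $2$-jets, so generically they hold only on a discrete set.

Suppose ($*$) fails, and take an offending solution with the fewest vertices. We claim that the trajectories of two edges $e,e'\notin E$ with the same number $ij$ are disjoint. Such edges are separated by a chain of $m\ge1$ vertices, each with one input. Suppose the trajectories meet. If both edges are external, then $k=1$, and \eqref{eqn:MS} shows that the stratum has dimension at least $2n_T-1-|E|>0$. Otherwise, delete the chain and join the two trajectories at their common point. This lowers $\dim(T,\vec q)$ by $2m$ and $|E|$ by at most $m-1$, contrary to minimality. The claim follows.

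We now check that the equations are transversal at this solution when $\vec f$ is also allowed to vary. The equations $y_e=z_e$ for $e\in E$ can be solved successively for the variables $y_e$. For $n=1$, a nonconstant edge imposes only an open condition. For $n\ge2$, a nonconstant edge $e$ numbered $ij$ has an interior point outside the closures of all the other trajectories. Near this point, add to $f_j$ a function which vanishes along the trajectory and has prescribed normal gradient. This moves $Z_e$ at $\pi_e$ in any given normal direction, and it does not affect the other edges. Finally, the constant external edges sit at distinct critical points, which can be moved independently in any direction.

By the parametric transversality theorem, the sequences having such a transversal solution in a stratum of negative dimension form a meagre set. This proves density.
\end{proof}

\section{Proof of Theorem \ref{thm:optimal}}\label{sec:examples}

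All the differences in this section are perfect Morse functions. So $\delta=0$, and $\operatorname{im}P=\ker\Delta_\lam$ for large $\lam$ by Theorem \ref{thm:gap}.

\subsection{Explicit computation on the circle}
Let $M=\real/\inte$ and $k\ge2$. Suppose each $f_{ij}$ is Morse with exactly two critical points, as happens for distinct combinations of $\cos2\pi x$ and $\sin2\pi x$. Let $a_j$ be the maximum point of $f_{(j-1)j}$, let $b$ be the minimum point of $f_{0k}$, and put $\vec q=(a_k,\dots,a_1,b)$. Set
\begin{align*}
r_j(x)&=\rho_{(j-1)j}(a_j,x)=2\big(f_{(j-1)j}(a_j)-f_{(j-1)j}(x)\big),\\
r_0(x)&=\rho_{0k}(x,b)=2\big(f_{0k}(x)-f_{0k}(b)\big),
\end{align*}
and let $\varpi_j$ be the probability measure proportional to $e^{-\lam r_j}dx$. Then $\phi(a_j)=\varpi_j$, and $\Phi P_{0k}$ acts on functions as integration against $\varpi_0$.

With these inputs, a vertex fed only by incoming edges produces zero if it is labeled $1$, and a function if it is labeled $u$. Since $H$ kills functions, only the tree $T$ with a single vertex, labeled $u$, contributes. We get
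\begin{equation}\label{eqn:probability}
m_T(\lam;\vec q)=(\varpi_0\times\dots\times\varpi_k)(\Sigma),\qquad\Sigma=\{(x,x+t_1,\dots,x+t_k):x\in M,\ t\in\simplex_k\}.
\end{equation}

\begin{proof}[Proof of (1)]
Suppose $b,a_1,\dots,a_k$ are distinct, which is a nonempty open condition. Then $(T,\vec q)$ is proper, and $S=S_T(\vec q)$ is the minimum of $\sum r_j(x_j)$ over the image of $\partial X_T$ in $M^{k+1}$. Let $\xi$ be a minimum point.

The product measure concentrates at $(b,a_1,\dots,a_k)$. By \eqref{eqn:probability}, the error is therefore the measure of whichever of $\Sigma$ and its complement does not contain this point. Two cyclically adjacent coordinates of $\xi$ agree, and exchanging two adjacent points among $k+1\ge3$ changes their cyclic order. So $\xi$ lies in the closure of an open polyhedron inside $\Sigma$, and also of one outside $\Sigma$. Each of them meets the ball of radius $1/\lam$ around $\xi$ in volume at least $C^{-1}\lam^{-k-1}$. On this ball the density is at least $C^{-1}e^{-\lam S}$.
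\end{proof}

\begin{proof}[Proof of (2)]
Take $k=3$, $f_{12}=\cos2\pi x$ and $f_{01}=f_{23}=c\cos2\pi x$ with $c>0$. Then $a_1=a_2=a_3=0$ and $b=\frac12$. By Laplace's method, \eqref{eqn:probability} tends to the probability that $\xi_3<\xi_2<\xi_1$ for independent centered Gaussians of variances $1/c$, $1$, $1/c$. The differences $\xi_2-\xi_3$ and $\xi_1-\xi_2$ have correlation $-c/(1+c)$. So the limit is $\frac1{2\pi}\arccos\frac c{1+c}$, which takes every value in $(0,\frac14)$.
\end{proof}

\subsection{A divergent product on the three-torus}
We prove (3) by making one trajectory wind infinitely often around another. Write the points of $M$ as $(\mathbf x,z)$ with $\mathbf x=(x,y)$, and let $F=\cos2\pi x+\cos2\pi y+\cos2\pi z$.

\subsubsection{The functions}
Let $J=[\frac18,\frac38]$. Choose a smooth loop $\gamma^0:\real/\inte\to\real^2$, equal to $(-1,0)$ outside $J$, as follows. It runs along the $x$-axis to the origin, pausing at each point $(-e^{-j},0)$, $j\ge1$, to go once counterclockwise around the circle of radius $e^{-j}$ about the origin. It then returns along the axis. Time intervals of length comparable to $j^{-2}$, with flat junctions, give a smooth parametrization.

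For small $\epsilon>0$ put $\gamma=\epsilon\gamma^0$, $\Gamma=\{(\gamma(z),z)\}$ and $F_\epsilon(x,y,z)=F(x+\epsilon,y,z)$. Define $v(z)\in\real^2$ by the invertible linear equation
\[
v+(v\cdot\gamma')\gamma'=\big(\partial_zF_\epsilon\,\gamma'-\nabla_{\mathbf x}F_\epsilon\big)\big|_{(\gamma(z),z)} .
\]
Then $v$ vanishes outside $J$ and is $O(\epsilon)$ in $C^\infty$. With a fixed cutoff $\chi$ equal to $1$ near $\mathbf x=0$, let
\[
\widetilde F=F_\epsilon+\chi(\mathbf x)\,v(z)\cdot(\mathbf x-\gamma(z)),\qquad(f_0,f_1,f_2,f_3)=(-\widetilde F,\,0,\,2F,\,F).
\]
For small $\epsilon$, every difference is close to a nonzero multiple of $F$, and so is perfect and Morse--Smale. The equation for $v$ says that $\nabla\widetilde F$ is tangent to $\Gamma$. Hence the critical point $q_{01}=(-\epsilon,0,\frac12)$ of $f_{01}=\widetilde F$, which has index $2$, satisfies $\{\rho_{01}(q_{01},\cdot)=0\}=\Gamma$. The manifold $V^+_{q_{01}}$ is $\Gamma$ with the point $z=0$ removed.

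Let $q_{12}$ be the minimum point of $f_{12}$, let $q_{23}=(\frac12,\frac12,0)$, and let $q_{03}$ be the maximum point of $f_{03}$. Let $\varpi_\pm(x)$ be the $1$-form of total mass one proportional to $e^{\pm2\lam\cos2\pi x}dx$. Then $\phi(q_{12})=1$ and $\phi(q_{23})=\varpi_-(x)\wedge\varpi_-(y)$. On $3$-forms, $\Phi P_{03}$ is integration over $M$.

\subsubsection{Reduction to a tube}
Two trees contribute at $u=0$. Consider first the one whose internal edge is numbered $02$. A zero of its action requires a possibly broken flow line of $f_{02}$ from $\Gamma$ to $\{x=y=\frac12\}$. There is none for $\epsilon=0$, and hence none for small $\epsilon$, by continuity of $\rho_{02}$. This tree contributes $o(1)$ by Lemma \ref{lem:tree}. We now fix $\epsilon$.

The other tree contributes $\pm\int_MH_{13}\phi(q_{23})\wedge\phi(q_{01})$. Since $f_{13}=F$ splits, $H_{13}\phi(q_{23})$ is pulled back from the $\mathbf x$-torus. Its differential is
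\[
(1-P_{13})\phi(q_{23})=\varpi_-(x)\wedge\varpi_-(y)-\varpi_+(x)\wedge\varpi_+(y).
\]
Let $dU=\varpi_+-\varpi_-$ with $U(-\frac14)=0$, so that $|U|\le1$. Put $\alpha=U(x)\varpi_+(y)$. Then
\[
H_{13}\phi(q_{23})+\alpha-U(y)\varpi_-(x)
\]
is closed and pulled back from the $\mathbf x$-torus. It pairs to zero with $\phi(q_{01})$, because the latter is cohomologous to the current of $\Gamma$ by Theorem \ref{thm:HL}, and $\Gamma$ projects to a contractible loop.

Fix a small $\eta<\epsilon/2$. By Lemma \ref{lem:phi}, $\phi(q_{01})$ is exponentially small outside the tube $|\mathbf x-\gamma(z)|<\eta$. Inside the tube, $\varpi_-(x)$ is exponentially small, and so is $U(x)$ when $z\notin J$. Up to sign and $o(1)$, the coefficient of $m_3(\lam)|_{u=0}$ is therefore
\[
\ell(\lam)=\int_{\mathcal T}\alpha\wedge\phi(q_{01}),\qquad\mathcal T=\{z\in J,\ |\mathbf x-\gamma(z)|<\eta\}.
\]

\subsubsection{Computation of the integral}
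We use the WKB expansion of \cite{HS4}, in the form recalled in \cite[Lemmas 3.9 and 3.10]{Ma}. Near a compact subset of $V_q^+$, the function $\varrho=\rho(q,\cdot)$ is smooth and Morse--Bott with zero set $V_q^+$, and
\[
\phi(q)\sim\lam^{\deg q/2}e^{-\lam\varrho}(\omega_0+\lam^{-1/2}\omega_1+\cdots)
\]
with smooth coefficients. The expansion may be differentiated, and the integral of its leading term over a small transversal to $V_q^+$ tends to $1$.

Since $\phi(q_{01})$ is closed, $d\varrho\wedge\omega_0=0$. Differentiating this at points of $\Gamma$ shows that $\omega_0$ is conormal there. Put $\xi=\sqrt\lam(\mathbf x-\gamma(z))$. Taylor expansion of $\varrho$ and $\omega_0$ gives, for a suitable orientation,
\[
\|\phi(q_{01})-p_z(\xi)\,d\xi_1\wedge d\xi_2\|_{L^1(\mathcal T)}=O(\lam^{-1/2}),
\]
where $p_z$ is a centered Gaussian probability density depending smoothly on $z$. As $|\alpha|\le C\sqrt\lam$, we obtain
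\[
\ell(\lam)=\int_J\int_{|\xi|<\eta\sqrt\lam}p_z(\xi)\,\alpha_{\gamma(z)+\xi/\sqrt\lam}(\gamma'(z))\,d\xi\,dz+O(1).
\]
The horizontal parts of $\gamma$ contribute nothing, because $\alpha$ is a multiple of $dy$. Let $J_j$ be the time interval of the $j$-th circle, let $D_j$ be the disc it bounds, and pick $z_j\in J_j$. The integral of $|\alpha(\gamma')|$ around any translate of this circle is at most $2$. Also $\int\sup_{z\in J_j}|p_z-p_{z_j}|\,d\xi\le C|J_j|$. So replacing $p_z$ by $p_{z_j}$ on every $J_j$ costs $O(1)$ in total. Stokes' theorem then gives
\[
\ell(\lam)=\sum_{j\ge1}\int_{|\xi|<\eta\sqrt\lam}p_{z_j}(\xi)\Big(\int_{D_j+\xi/\sqrt\lam}(\varpi_+-\varpi_-)(x)\wedge\varpi_+(y)\Big)d\xi+O(1).
\]
Every summand is nonnegative, since $\varpi_+\ge\varpi_-$ for $|x|\le\frac14$. Every summand tends to $1$ as $\lam\to\infty$, since the origin is interior to $D_j$. Hence $\ell(\lam)\to\infty$, which completes the proof of Theorem \ref{thm:optimal}. \qed

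\end{document}
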